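\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\cN}{\mathcal N}

\title{Bayesian Calibrated Click-Through Auctions with Many Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how a seller should disclose click-through rates (CTRs) in a pay-per-click auction when the disclosed rates must be calibrated and the bidders' values are random and independent. Chen, Li, Xu and Zuo gave an approximation scheme for this problem whose running time is exponential in the number of bidders.

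Our first result removes this exponential dependence. Using only samples from an arbitrary CTR prior, we implement an exactly calibrated scheme that earns a $1-\eps$ fraction of the optimal revenue. For value distributions with bounded densities, the algorithm is a PTAS if the distributions are regular or lie in a fixed bounded interval. In general it is quasi-polynomial in the number of bidders and a scale parameter of the instance. Our second result gives two limits, both assuming $\mathsf P\ne\mathsf{NP}$. There is no FPTAS, even for bounded regular values and two CTR states. There is no PTAS when values may be irregular and have an exponentially large range.
\end{abstract}

\section{Introduction}

A click-through auction ranks advertisers by the product of their bid and a predicted click-through rate (CTR). For each click, the winner pays the smallest bid with which she would still have won. The seller produces the predictions, and so controls both the allocation and the prices. Bergemann et al.~\cite{BDPZ} asked which predictions maximize revenue if they must be \emph{calibrated}: conditional on a bidder's prediction, her expected CTR must equal that prediction. They assumed that the seller knows the bidders' values.

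Chen, Li, Xu and Zuo~\cite{CLXZ} introduced the Bayesian version, with independent random values. Their main algorithmic result~\cite[Theorem 3.1]{CLXZ} computes a $(1-O(\eps))$-approximate scheme for $n$ bidders in time $\poly(|\mathcal R|^n,(n/\eps)^n)$. Here $\mathcal R$ is a finite set of possible CTRs, and the constant in $O(\eps)$ depends on the instance. This is an FPTAS for fixed $n$, and they ask for more efficient algorithms.

The exponential cost has two sources. The prior is stored as a table, and the linear program has a variable for every vector of signals. The second is the more serious, because good schemes correlate the signals of different bidders. We show that both can be avoided, and that the polynomial dependence on $1/\eps$ must then be given up.

\subsection{Results}

Our bounds use one parameter $L$, the \emph{scale} of the instance. It bounds the inverse of the smallest CTR, the value densities, and the tail of the second-highest value.

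Our first result, Theorem~\ref{thm:main}, implements a calibrated scheme with revenue at least $(1-\eps)\OPT$. Its running time is
\[
(nL/\eps)^{O(\eps^{-1}\log(1/\eps))}\ \text{ for regular values},\qquad
(nL/\eps)^{O(\eps^{-1}\log(L/\eps))}\ \text{ in general}.
\]
Neither exponent involves $n$. The CTR prior may be correlated and continuous, and the algorithm needs only samples from it. The main step shows that almost all revenue comes from outcomes in which a few thresholds separate the three highest scores. This part of the revenue can be optimized by dynamic programming.

Our second result is a pair of lower bounds for priors with two states. Theorem~\ref{thm:fptas} shows that the FPTAS of~\cite{CLXZ} does not extend to many bidders, even for regular values and constant $L$. Theorem~\ref{thm:apx} shows that the problem is APX-hard if we assume neither regularity nor a bound on the tail.

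\subsection{Additional Related Works}

Du et al.~\cite{DTWZ} characterize optimal calibrated signaling with many bidders in a different model, with known values, payment per impression, and a symmetric prior on binary click outcomes. Feng and Tang~\cite{FT} optimize a single predictor under a budget on its calibration error.

We borrow several ideas. Discretizing signals, and setting probability mass aside to repair calibration, come from~\cite{CLXZ}. Hiding the realized state among fresh samples is due to Dughmi and Xu~\cite{DX}. We price the calibration constraints by online gradient descent~\cite{Z}, in the manner of Agrawal and Devanur~\cite{AD}. The resulting subproblem resembles the dual oracle for multimarginal optimal transport, and our lower bounds hide a hard transport problem in the choice of correlation; see Altschuler and Boix-Adser\`a~\cite{AB1,AB2}. Giving each edge of a graph its own range of values follows Mehta et al.~\cite{MNPR}, who study subset selection for the second-highest value. The only consequence of regularity that we use is the quasi-regularity studied by Feng and Jin~\cite{FJ}.

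\section{Preliminaries}

There are $n\ge2$ bidders with independent values $v_i\ge 0$, drawn from distributions $F_i$. Independently of the values, the seller observes a CTR vector $r\sim\lambda$ and draws a signal vector $s$ from a scheme $\pi(\cdot\mid r)$. The scheme is \emph{calibrated} if $\E[r_i\mid s_i]=s_i$ for every $i$.

\medskip\noindent\textbf{The Auction.}
As in~\cite{CLXZ}, bidders bid their values. Given $(r,s)$, bidder $i$ has \emph{score} $X_i=s_iv_i$ and \emph{weight} $a_i=r_i/s_i$. Write $Y_1\ge Y_2\ge Y_3$ for the three highest scores, with $Y_3=0$ if $n=2$, and let $M_i=\max_{j\ne i}X_j$. The bidder $i^*$ with the highest score wins and pays $Y_2/s_{i^*}$ per click. The seller therefore earns $\Pi=a_{i^*}Y_2$. Let
\[
R(r,s)=\E_v[\Pi],\qquad \Rev(\pi)=\E[R(r,s)],\qquad \OPT=\sup_{\pi\text{ calibrated}}\Rev(\pi).
\]

\noindent\textbf{Scale of an Instance.}
An instance has \emph{scale} $L\ge2$ if
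\begin{enumerate}
\item all CTRs, and hence all calibrated signals, lie in $[1/L,1]$;
\item every $F_i$ has a density bounded by $L$;
\item the second-highest value satisfies $\Pr[v_{(2)}>t]\le (L/t)^2$ for all $t>0$.
\end{enumerate}
The third condition holds if all values are at most $L$, or if $\sum_i\E[v_i^2]\le L^2$. Chen et al.\ assume a positive lower bound on CTRs, finite second moments, and no point masses; their proof uses the last assumption as a bound on the densities. Every such instance has a finite scale.

Since $\Pi\le Lv_{(2)}$, every event $\mathcal B$ satisfies
\begin{equation}\label{eq:tail}
\E_v[\Pi\one_{\mathcal B}]\le L\int_0^\infty\min\{\Pr[\mathcal B],L^2/t^2\}\,dt=2L^2\sqrt{\Pr[\mathcal B]}.
\end{equation}
Full revelation is calibrated, and $\E\min\{v_1,v_2\}\ge\int_0^{1/L}(1-Lt)^2dt$. Hence
\begin{equation}\label{eq:lower}
R(r,r)\ge \frac1{3L^2}\quad\text{for all }r,\qquad\text{and}\qquad \OPT\ge\frac1{3L^2}.
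\end{equation}

\noindent\textbf{Regular Values.}
A distribution $F$ is \emph{regular} if its revenue curve $qF^{-1}(1-q)$ is concave. Define the \emph{odds} of a variable $X$ by $o_X(t)=\Pr[X>t]/\Pr[X\le t]\in[0,\infty]$. A nonnegative concave function of $q\in(0,1)$, divided by $1-q$, is nondecreasing. So every regular $X$ satisfies
\begin{equation}\label{eq:Q}
t\,o_X(t)\text{ is nonincreasing on }t>0 .
\end{equation}
This property is called quasi-regularity~\cite{FJ}. It is preserved by scaling. It is also preserved by maxima of independent variables, because the odds of the maximum are $\prod_i(1+o_{X_i})-1$. It implies $\Pr[X>t]\le\operatorname{median}(X)/t$. For regular values, the third condition above therefore holds whenever the medians sum to at most $L$.

\medskip\noindent\textbf{Computational Model.}
We can sample from $\lambda$, and we can evaluate each $F_i$ to additive error $\zeta$ in time $\poly(1/\zeta)$. Polynomial factors in the bit length of the input and of the samples are suppressed. A randomized algorithm \emph{implements} $\pi$ if, on input $r$, its output has law $\pi(\cdot\mid r)$.

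\section{Click-Through Auctions with Many Bidders}\label{sec:alg}

\begin{theorem}\label{thm:main}
Consider an instance of scale $L$ and let $\eps\in(0,1/2)$. Let $K=\eps^{-1}\log(1/\eps)$ if all values are regular, and $K=\eps^{-1}\log(L/\eps)$ otherwise. An exactly calibrated scheme with revenue at least $(1-\eps)\OPT$ can be implemented in time $(nL/\eps)^{O(K)}$.

If $\lambda$ is given as a finite list, such a scheme can be computed deterministically, as a table, in time $(nL/\eps)^{O(K)}\poly(|\operatorname{supp}\lambda|)$.
\end{theorem}

The algorithm puts prices on violations of calibration, finds a nearly best signal vector at the current prices, and updates the prices. This yields almost calibrated signals, which it then replaces by their posterior means. The last step costs little by the following lemma, proved in Appendix~\ref{app:alg}.

\begin{lemma}\label{lem:cont}
For every $\eta\in(0,1)$ there is $B=\poly(n,L,1/\eta)$, $B\ge1$, such that
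\[
|R(r,s)-R(r,s')|\le\eta+B\|s-s'\|_\infty\qquad\text{for all } r,s,s'\in[1/L,1]^n .
\]
\end{lemma}

\subsection{Key Primitive of the Algorithm: Separating Thresholds}

A set $T=\{t_1<\dots<t_k\}$ of positive thresholds divides $(0,\infty)$ into the \emph{cells} $(0,t_1]$, $(t_1,t_2],\dots,(t_k,\infty)$. Let $\cN$ be the event that two of $Y_1,Y_2,Y_3$ lie in the same cell. Define
\[
R_T(r,s)=R(r,s)-\E_v[\Pi\one_{\cN}].
\]
We can compete with $R_T$ even when arbitrary bonuses are attached to the signals. The proof is a dynamic program, given in Appendix~\ref{app:alg}.

\begin{lemma}\label{lem:dp}
Given $r$, a finite set $S\subset[1/L,1]$, bonuses $c_i:S\to\mathbb Q$, an integer $k$ and $\eta\in(0,1)$, one can find $s\in S^n$ in time $(nLk|S|/\eta)^{O(k)}$ such that
\[
R(r,s)+\sum_ic_i(s_i)\ge R_T(r,s')+\sum_ic_i(s'_i)-\eta\qquad\text{for all } s'\in S^n,\ |T|\le k .
\]
\end{lemma}

We charge the gap between $R$ and $R_T$ to the best revenue obtained by moving the signals toward the true CTRs:
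\[
\Gamma(r,s)=\max_{0\le\theta\le1}R\big(r,(1-\theta)s+\theta r\big).
\]

\begin{proposition}\label{prop:sep}
For all $r,s\in[1/L,1]^n$ there is a set $T$ of $O(K)$ thresholds with $R_T(r,s)\ge R(r,s)-\eps\,\Gamma(r,s)$.
\end{proposition}

We prove this in Section~\ref{sec:sep}. Moving signals toward the true CTRs breaks calibration. The next lemma shows that half of the probability mass is enough to repair it, so $\Gamma$ is a legitimate benchmark.

\begin{lemma}\label{lem:seg}
Every calibrated scheme satisfies $\E[\Gamma(r,s)]\le2\,\OPT$.
\end{lemma}

\begin{proof}
Draw $(r,s)$ from the scheme, and let $s'$ be the first point of the segment from $s$ to $r$ that attains $\Gamma(r,s)$. We construct a random vector $s''$ such that, for every $i$ and every bounded measurable $\phi$,
\begin{equation}\label{eq:cancel}
\E[(r_i-s''_i)\phi(s''_i)]=-\E[(r_i-s'_i)\phi(s'_i)].
\end{equation}
Sending $s'$ or $s''$ with probability $1/2$ each is then calibrated and earns at least $\E[\Gamma]/2$.

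Treat each $i$ separately and condition on $s_i=\sigma$. Let $P$ be the conditional law of $(r_i,s_i')$. Calibration gives
\[
\E_P(r_i-\sigma)_+=\E_P(\sigma-r_i)_+=:\mu.
\]
If $r_i=\sigma$, put $s''_i=r_i$. Otherwise, draw a partner $(\tilde r,\tilde s)$ from $P$, restricted to $\tilde r$ strictly on the other side of $\sigma$ and reweighted by $|\tilde r-\sigma|/\mu$. This is a probability measure. Put $s''_i=\tilde s$ with probability
\[
\frac{|\tilde r-\tilde s|}{|\tilde r-\sigma|}\cdot\frac{|r_i-\sigma|}{|r_i-\tilde s|},
\]
and $s''_i=r_i$ otherwise. Both factors are at most $1$, since $\tilde s$ lies between $\sigma$ and $\tilde r$. For the same reason $(r_i-\tilde s)(\tilde r-\tilde s)\le0$. Conditional on $s_i=\sigma$, the left side of \eqref{eq:cancel} is thus
\[
-\iint_{(r_i-\sigma)(\tilde r-\sigma)<0}\frac{|r_i-\sigma|}{\mu}\,(\tilde r-\tilde s)\phi(\tilde s)\,dP\,dP
=-\int(\tilde r-\tilde s)\phi(\tilde s)\,dP .
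\]
The equality integrates out $r_i$ and uses that $\tilde r=\sigma$ forces $\tilde s=\sigma$. If $\mu=0$, both conditional expectations in \eqref{eq:cancel} vanish.
\end{proof}

\subsection{Construction of the Signaling Scheme}

Let $\eta=\eps/(21L^2)$ and take $B$ from Lemma~\ref{lem:cont}. Let $S$ be a grid of spacing $\eta/(nB)$ in $[1/L,1]$, and let $N=\lceil B^2n^2|S|/\eta^2\rceil$. For $s\in S^n$, define $g(r,s)\in\mathbb R^{[n]\times S}$ by
\[
g(r,s)_{i,\sigma}=(r_i-\sigma)\one\{s_i=\sigma\}.
\]
On input $r$, the seller does the following.

\begin{enumerate}
\item Draw $\tau\in[N]$ uniformly. Put $r^\tau=r$, and draw the other vectors $r^t$, $t\in[N]$, independently from $\lambda$.
\item Put $\alpha^1=0\in\mathbb R^{[n]\times S}$. For $t=1,\dots,N$:
\begin{enumerate}
\item Obtain $s^t$ from Lemma~\ref{lem:dp} with CTR vector $r^t$, bonuses $c_i(\sigma)=-\alpha^t_{i,\sigma}(r^t_i-\sigma)$, and $k=O(K)$ as in Proposition~\ref{prop:sep}.
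\item Let $g^t=g(r^t,s^t)$. Obtain $\alpha^{t+1}$ by clipping each entry of $\alpha^t+(\eta/n)g^t$ to $[-B,B]$.
\end{enumerate}
\item Let $\hat s^t_i$ be the average of $r^u_i$ over all rounds $u$ with $s^u_i=s^t_i$. Send $\hat s^\tau$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main}}

The running time follows from Lemma~\ref{lem:dp}. When $r\sim\lambda$, the sequence $r^1,\dots,r^N$ is i.i.d.\ and independent of $\tau$, and all the $\hat s^t$ are functions of this sequence.

\medskip\noindent\textbf{Calibration.}
By Step 3, $\sum_t(r_i^t-\hat s_i^t)\phi(\hat s^t_i)=0$ for every function $\phi$ and every realized sequence. Averaging over $\tau$ and the sequence gives $\E[(r_i-\hat s^\tau_i)\phi(\hat s^\tau_i)]=0$.

\medskip\noindent\textbf{Revenue.}
Let $\alpha$ have entries in $[-B,B]$. Clipping does not increase the distance to $\alpha$, and $\|g^t\|_2^2\le n$. Expanding $\|\alpha^t+(\eta/n)g^t-\alpha\|_2^2$ and telescoping gives
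\[
\sum_t\langle\alpha-\alpha^t,g^t\rangle\le\frac{B^2n^2|S|}{2\eta}+\frac{N\eta}2\le N\eta .
\]
Maximizing over $\alpha$ yields $B\|\sum_tg^t\|_1\le\sum_t\langle\alpha^t,g^t\rangle+N\eta$. Step 3 also gives $\sum_t\|\hat s^t-s^t\|_1=\|\sum_tg^t\|_1$. By Lemma~\ref{lem:cont},
\begin{equation}\label{eq:pen}
\frac1N\sum_tR(r^t,\hat s^t)\ge\frac1N\sum_t\big(R(r^t,s^t)-\langle\alpha^t,g^t\rangle\big)-2\eta .
\end{equation}

Fix a calibrated scheme $\pi$ and a round $t$. Draw $s^*\sim\pi(\cdot\mid r^t)$, and round each coordinate to $S$ to get $\bar s$. Rounding changes $R$ and $\Gamma$ by at most $2\eta$ each. Lemma~\ref{lem:dp} and Proposition~\ref{prop:sep}, applied to $\bar s$, give
\[
R(r^t,s^t)-\langle\alpha^t,g^t\rangle\ge R(r^t,s^*)-\eps\Gamma(r^t,s^*)-\langle\alpha^t,g(r^t,\bar s)\rangle-4\eta .
\]
The vector $\alpha^t$ is independent of $(r^t,s^*)$. Calibration of $\pi$ therefore implies
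\[
\E\langle\alpha^t,g(r^t,\bar s)\rangle=\sum_i\E\big[\alpha^t_{i,\bar s_i}(s^*_i-\bar s_i)\big]\le\eta .
\]
By \eqref{eq:pen} and Lemma~\ref{lem:seg}, our revenue is at least $\Rev(\pi)-2\eps\,\OPT-7\eta$. Taking the supremum over $\pi$ and using \eqref{eq:lower} gives $(1-3\eps)\OPT$. It remains to replace $\eps$ by $\eps/3$.

If $\lambda$ is a finite list, compute $s^t(r)$ for every $r$ in the list in each round, and update with $g^t=\E_r[g(r,s^t(r))]$. Send $s^t(r)$ for a uniformly random $t$, with each signal replaced by its posterior mean. This scheme is calibrated, and the revenue analysis is unchanged once each round is averaged over $r$. \qed

\medskip
For fixed $n$, exhaustive search over $S^n$ can replace Lemma~\ref{lem:dp}. This recovers the FPTAS of~\cite{CLXZ} and extends it to priors given by samples.

\subsection{The Remaining Step: Few Thresholds Suffice}\label{sec:sep}

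We now prove Proposition~\ref{prop:sep}. Fix $r$ and $s$. It suffices to show $\E[\Pi\one_\cN]=O(\eps)\Gamma$ and then rescale $\eps$. Let $G_i$ be the distribution function of $X_i$, and write $G=\prod_iG_i$, $G_{-j}=\prod_{i\ne j}G_i$ and $o_i=o_{X_i}$.

\begin{proof}[Proof of Proposition~\ref{prop:sep} for general values]
Let $\theta=(\eps/(16L^4))^4$, and choose $u$ with $G(u)=\theta$. Number the bidders so that $o_1(u)$ is largest. Choose $u_1$ and $u'$ with $G_{-1}(u_1)=\theta$ and $\Pr[Y_2>u']=\theta$. Define the nonincreasing functions
\[
A=\sum_ia_io_i,\qquad A_{-j}=\sum_{i\ne j}a_io_i,\qquad A_*=\min_jA_{-j}.
\]
For $y\in[u,u']$ we have $\sum_io_i(y)\le1/G(y)\le1/\theta$, and $\sum_{i\ne j}o_i(y)\ge\Pr[Y_2>y]\ge\theta$ for each $j$. Hence $\theta/L\le A_*\le A\le L/\theta$ on $[u,u']$.

Let $T$ contain $u$, $u_1$ and $u'$. Add thresholds so that each of the following continuous monotone functions changes by at most a factor $1-\eps$ within a cell: $G$ on $[u,\infty)$, $G_{-1}$ on $[u_1,\infty)$, and $A$ and $A_*$ on $[u,u']$. This takes $O(\eps^{-1}\log(L/\eps))$ thresholds.

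\medskip\noindent\textbf{Step 1: Discarding a rare event.}
Let $\mathcal B$ be the event that $Y_1\le u$, or $Y_2>u'$, or $M_1\le u_1$, or the only score above $u$ belongs to some bidder $i\ne1$. The last case has probability $\theta\Sigma$, where $\Sigma=\sum_{i\ne1}o_i(u)$. With all odds evaluated at $u$, maximality of $o_1$ gives
\[
\frac1\theta=\prod_i(1+o_i)\ge o_1\Sigma+\frac12\Big(\Sigma^2-\sum_{i\ne1}o_i^2\Big)\ge\frac{\Sigma^2}2 .
\]
So $\Pr[\mathcal B]\le3\theta+\sqrt{2\theta}\le5\sqrt\theta$. By \eqref{eq:tail} and \eqref{eq:lower}, $\E[\Pi\one_{\mathcal B}]\le\eps R(r,r)$. Outside $\mathcal B$, one of the following holds:
\[
\text{(a) } u<Y_2\le u';\qquad\qquad\text{(b) } u_1<Y_2\le u<X_1 .
\]

\noindent\textbf{Step 2: Separating $Y_3$ from $Y_2$.}
Condition on the top two bidders $i,j$ and their scores; this determines $\Pi$. Let $Y_2=y$, and let $t$ be the left end of its cell. Then $Y_3\le t$ with probability $\prod_{l\ne i,j}G_l(t)/G_l(y)$. This is at least $G(t)/G(y)\ge1-\eps$ in case (a), and at least $G_{-1}(t)/G_{-1}(y)\ge1-\eps$ in case (b). The loss is at most $\eps R(r,s)$.

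\medskip\noindent\textbf{Step 3: Separating $Y_2$ from $Y_1$.}
In case (b), the threshold $u$ separates them. For case (a), condition on $X_j=y\in(t,t']$, where $(t,t']\subset[u,u']$ is a cell. The expected revenue from outcomes in which $j$ is second is $yG_{-j}(y)A_{-j}(y)$. The part with $Y_1>t'$ is
\[
yG_{-j}(y)\sum_{i\ne j}a_i\frac{1-G_i(t')}{G_i(y)}\ge yG_{-j}(y)A_{-j}(t').
\]
If $a_jo_j(y)$ is the largest term of $A(y)$, then $A_{-j}(t')\ge A_*(t')\ge(1-\eps)A_{-j}(y)$. Otherwise $A(y)\le2A_{-j}(y)$, and so
\[
A_{-j}(y)-A_{-j}(t')\le A(y)-A(t')\le2\eps A_{-j}(y).
\]
Integrating over $y$ and summing over $j$ bounds the loss by $2\eps R(r,s)$. The three steps together lose at most $5\eps\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep} for regular values]
Let $\delta\in(0,1/8)$ and $\delta'=\delta\ln(1/\delta)$. We use at most $2/\delta$ thresholds and lose $O(\delta')\Gamma$, with absolute constants. Taking $\delta=\Theta(\eps/\log(1/\eps))$ then proves the claim.

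\medskip\noindent\textbf{Step 1: Choosing the thresholds.}
By continuity, there is $D>0$ such that the numbers $q_i=\Pr[r_iv_i>D]$ satisfy $\sum_iq_i-\max_iq_i=1/2$. Number the bidders so that $q_1$ is largest. The bidders can be split into two groups whose $q_i$ each sum to at least $1/4$: take $\{1\}$ as one group if $q_1\ge1/4$, and fill one group greedily otherwise. Hence
\begin{equation}\label{eq:D}
(1-e^{-1/4})^2D\le R(r,r)\le\Gamma .
\end{equation}
Delete each bidder independently with probability $1/2$, and let $Z$ be the highest remaining score, or $0$ if none remains. Choose $T$ so that every cell has probability at most $\delta$ under both $Z$ and $X_1$. Given the scores, $Z=M_i$ with probability at least $1/4$. So every cell has probability at most $4\delta$ under each $M_i$.

\medskip\noindent\textbf{Step 2: The event $\cN$ is unlikely.}
Let $Z'$ be $Z$ or some $M_i$. It is a maximum of independent variables. Suppose $Z'=y>0$, and let $t$ be the left end of the cell of $y$. As in Step 2 of the previous proof, a second of these variables lies in that cell with conditional probability at most
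\begin{equation}\label{eq:coll}
1-\frac{\Pr[Z'\le t]}{\Pr[Z'\le y]}\le\min\Big\{1,\frac{4\delta}{\Pr[Z'\le y]}\Big\}.
\end{equation}
Integrated over the law of $Z'$ on $(0,\infty)$, this bound is at most $\int_0^1\min\{1,4\delta/p\}\,dp=O(\delta')$. On $\cN$, the two highest scores that survive deletion share a cell with probability at least $1/8$. Therefore $\Pr[\cN]=O(\delta')$.

\medskip\noindent\textbf{Step 3: High prices.}
We claim that if $\Pr[X_i>z]\le1/2$, then
\begin{equation}\label{eq:high}
\E\big[M_i\one\{X_i>M_i>z\}\one_\cN\big]=O(\delta')\,z\Pr[X_i>z].
\end{equation}
Let $\psi(y)=y\,o_i(y)$. By \eqref{eq:Q}, for $y\ge z$ we have $y\Pr[X_i>y]\le\psi(y)\le\psi(z)\le2z\Pr[X_i>z]$.

Let $\mathcal C_i\subset\cN$ be the event that the two highest scores other than $X_i$ share a cell. If $i$ wins and $\cN$ occurs, then either $\mathcal C_i$ occurs or $X_i$ lies in the cell of $M_i$. Since $X_i$ is independent of the other scores, $\mathcal C_i$ contributes at most $\psi(z)\Pr[\cN]$. The event that $M_i$ lies in the unbounded cell contributes at most $4\delta\psi(z)$.

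It remains to treat $M_i=y>z$ in a bounded cell $(t,t']$ that also contains $X_i$. The conditional contribution is
\[
y\Pr[y<X_i\le t']\le y\big(o_i(y)-o_i(t')\big)\le\big(\psi(y)-\psi(t')\big)+\psi(z)(1-y/t').
\]
The first term contributes at most $4\delta\psi(z)$, by telescoping over the cells. For the second, let $p=G_{-i}(y)$ and $p'=G_{-i}(t')\le p+4\delta$. Property \eqref{eq:Q} for $M_i$ gives
\[
\frac y{t'}\ge\frac p{p'}\cdot\frac{1-p'}{1-p},\qquad\text{so}\qquad 1-\frac y{t'}\le\min\Big\{1,\frac{4\delta}p+\frac{4\delta}{1-p}\Big\}.
\]
As $G_{-i}(M_i)$ is uniform on $(0,1)$, the last bound has mean $O(\delta')$. This proves \eqref{eq:high}.

\medskip\noindent\textbf{Step 4: Winners other than bidder 1.}
Outcomes with $\Pi\le D$ lose at most $D\Pr[\cN]$. For the others, apply \eqref{eq:high} to each $i\ne1$ with $z=D/a_i$. They lose $O(\delta')D\sum_{i\ne1}q_i$. By \eqref{eq:D}, the total is $O(\delta')\Gamma$.

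\medskip\noindent\textbf{Step 5: Bidder 1.}
Let $\mu$ be the median of $X_1$, and put $M=M_1$, $p=\Pr[M>\mu]$ and $W=\E\min\{M,\mu\}\ge\mu p$. We show that outcomes won by bidder 1 lose $O(\delta')a_1W$.

If $p>1/2$, then \eqref{eq:high} with $z=\mu$ and Step 2 bound the loss by $O(\delta')a_1\mu$, and $\mu\le2W$.

Suppose $p\le1/2$. By \eqref{eq:Q}, $y\Pr[X_1>y]\le\min\{y,\mu\}$. The right side is nondecreasing in $y$, while the bound \eqref{eq:coll} is nonincreasing. By Chebyshev's association inequality, $\mathcal C_1$ therefore loses $O(\delta')a_1W$. Each cell has probability at most $\delta$ under $X_1$, so outcomes with $X_1$ in the cell of $M$ lose at most
\[
a_1\E\min\{\delta M,\mu\}=a_1\delta\Big(W+\int_\mu^{\mu/\delta}\Pr[M>t]\,dt\Big)\le a_1\delta W\big(1+2\ln(1/\delta)\big).
\]
Here we used $\Pr[M>t]\le2\mu p/t$ for $t\ge\mu$, again from \eqref{eq:Q}.

\medskip\noindent\textbf{Step 6: $a_1W=O(\Gamma)$.}
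Suppose $p\le1/2$. Property \eqref{eq:Q} gives $\Pr[M>\mu/2]\ge2p/(1+p)\ge4p/3$. Hence $\E[M\one\{M\le\mu\}]\ge\mu p/6$, and
\begin{equation}\label{eq:W}
a_1W\le7a_1\E[M\one\{M\le\mu\}]\le14R(r,s).
\end{equation}
The last step counts the outcomes with $M\le\mu<X_1$.

Suppose $p>1/2$. We have $a_1W\le a_1\mu$, and $a_1\mu$ is the median of $r_1v_1$, which does not depend on $s$. Move the signals along the segment from $s$ to $r$; the probability $p$ changes continuously. If it equals $1/2$ at some point $s'$, then \eqref{eq:W} at $s'$ gives $a_1\mu\le28R(r,s')$. Otherwise $p>1/2$ at $r$. Under full revelation, $X_1$ and $M$ then both exceed $a_1\mu$ with probability at least $1/4$, so $a_1\mu\le4R(r,r)$. In every case $a_1W\le28\Gamma$.
\end{proof}

\section{Hardness in Two-State Environments}\label{sec:hard}

The next two theorems concern deterministic algorithms that output a calibrated scheme as a table. The same proofs apply to randomized algorithms that implement a scheme, under the assumption $\mathsf{NP}\not\subseteq\mathsf{BPP}$. In both theorems, $\lambda$ is supported on two vectors in $\{1/2,1\}^n$.

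\begin{theorem}\label{thm:fptas}
Unless $\mathsf P=\mathsf{NP}$, no algorithm achieves revenue $(1-\eps)\OPT$ in time polynomial in the input size and $1/\eps$. This holds even if all values are regular, and the values and densities are bounded by an absolute constant.
\end{theorem}

\begin{theorem}\label{thm:apx}
There is a constant $\eps_0>0$ such that achieving revenue $(1-\eps_0)\OPT$ is $\mathsf{NP}$-hard. This holds even if every value distribution has bounded support, and the medians and densities are bounded by an absolute constant.
\end{theorem}

For regular values, the conditions of Theorem~\ref{thm:apx} give $L=O(n)$, and hence a PTAS by Theorem~\ref{thm:main}. So regularity cannot simply be dropped. The hard instances have exponentially large supports.

Both reductions use bidders who are rarely competitive. The first-order part of the revenue forces each such bidder to receive one of two signals with prescribed probabilities. The seller is left to choose how these signals are correlated, which amounts to choosing a cut.

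\subsection{Construction of the Instances}

There are two \emph{anchor} bidders, whose CTR is always $1$ and whose values are uniform on $[1,21]$. Write $F$ for their distribution function. Calibration forces their signals to be $1$. In this section $n$ counts the other bidders, one for each vertex of a graph, and is assumed to be large. These bidders share a CTR $\rho$, which is $1/2$ with probability $2/3$ (the \emph{low} state) and $1$ otherwise.

For constants $b>43$ and $c>0$, fixed below, put
\[
m_j=\int_1^{21}\frac{2F(t)(1-F(t))}{t^j}\,dt,\qquad k(z)=z+c\Big(\frac{2z^2}{m_2}-\frac{z^3}{m_3}\Big).
\]
Let $h(t)=k(1/t)-k(1/b)$ on $[1,b]$, and $h(t)=0$ for $t>b$. For a parameter $\delta\le1/n$, bidder $i$ has
\begin{equation}\label{eq:tails}
\Pr[v_i>t]=\delta h_i(t)\quad(t\ge1),\qquad h_i=h+\beta_i .
\end{equation}
Here $\beta_i$ is a $C^2$ function supported in $[42,43]$, with $C^2$ norm $O(n^{-2})$.

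Let $\chi(t)=(t-1)(2t-21)/200$ on $[1,21]$, and $\chi=0$ elsewhere. Let $g,\tilde g$ be Lipschitz functions on $[1,\infty)$ that vanish beyond $b$, and let $s,\tilde s\in[1/2,1]$. With all integrals taken over $t\ge1$, define
\begin{align*}
w_\rho(g,s;\tilde g,\tilde s)={}&\int\chi(t)g(t/s)\tilde g(t/\tilde s)\,dt\\
&+\rho\int F(t)^2\tilde g(t/\tilde s)\,d\big[\tfrac ts\, g(t/s)\big]
+\rho\int F(t)^2g(t/s)\,d\big[\tfrac t{\tilde s}\,\tilde g(t/\tilde s)\big].
\end{align*}
This is bilinear in $(g,\tilde g)$. Its value and its Lipschitz constant in $(s,\tilde s)$ are both $O(\mathrm{Lip}(g)\,\mathrm{Lip}(\tilde g))$, as one sees by substituting $v=t/s$ and $v=t/\tilde s$ in the last two integrals.

We identify $x_i\in\{-1,1\}$ with the signal $(5+x_i)/8\in\{1/2,3/4\}$. The next lemma is proved in Appendix~\ref{app:hard}.

\begin{lemma}\label{lem:const}
The constants $b$ and $c$ can be fixed so that the following hold.
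\begin{enumerate}
\item Each tail \eqref{eq:tails} extends to an efficiently computable regular distribution on $[0,b]$ with density $O(1)$.
\item Written as a multilinear polynomial in $x_i,x_j\in\{-1,1\}$, the function $w_{1/2}(h,s_i;h,s_j)$ has a negative coefficient $-\kappa$ on $x_ix_j$.
\end{enumerate}
\end{lemma}

Below, $C_1,C_2,C_3$ depend on the instance but not on the scheme. Constants in $O(\cdot)$ are absolute.

\begin{lemma}\label{lem:exp}
Let $\Delta(s)=(s-\frac12)(s-\frac34)^2$. Every calibrated scheme has revenue
\[
C_1-c\delta\sum_i\E\Delta(s_i)+\delta^2\sum_{i<j}\E\,w_\rho(h_i,s_i;h_j,s_j)+O(n^3\delta^3),\qquad C_1=O(1).
\]
\end{lemma}

\begin{proof}
The anchors ensure $Y_2\ge1$, so only the tails \eqref{eq:tails} matter. Each bidder $i$, including the anchors, pays $\int a_it(1-G_i(t))\,dG_{-i}(t)$ in expectation. Integrating by parts gives
\[
R=\int\chi(t)\prod_i\big(1-\delta h_i(t/s_i)\big)dt-\delta\rho\sum_i\int F(t)^2\prod_{j\ne i}\big(1-\delta h_j(t/s_j)\big)\,d\big[\tfrac t{s_i}h_i(t/s_i)\big],
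\]
where the first integral is the payment of the two anchors. Expand in $\delta$. The quadratic term is the stated one, and the remainder is $O(n^3\delta^3)$. The coefficient of $\delta$ is the sum over $i$ of
\[
\int\Big(\frac\rho{s_i}\,t\,(F^2)'(t)-\chi(t)\Big)h(t/s_i)\,dt .
\]
Here $h_i$ may be replaced by $h$, since $t/s_i\le42$ for $t\le21$. In expectation, calibration allows us to replace $\rho/s_i$ by $1$. The integral then becomes
\[
\int2F(t)(1-F(t))h(t/s_i)\,dt=m_1s_i+c(2s_i^2-s_i^3)-m_0k(1/b).
\]
This is $-c\Delta(s_i)$ plus an affine function of $s_i$, and $\E s_i=2/3$ in every calibrated scheme.
\end{proof}

For $x\in\{-1,1\}^n$, let $\pi_x$ be the following scheme. In the low state it sends $x$ or $-x$ with equal probability. In the other state it sends $3/4$ to every vertex. It is calibrated, and $\Delta(s_i)=0$ always. Conversely, a scheme with small $\E\Delta(s_i)$ has nearly the same marginals.

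\begin{lemma}\label{lem:round}
In a calibrated scheme, let $x_i$ encode the point of $\{1/2,3/4\}$ nearest to $s_i$, and let $d_i$ be the distance to it. Then
\[
\Delta(s_i)\ge d_i^2/8,\qquad\Pr[\rho=1,\,x_i=-1]=O(\E d_i),\qquad|\E[x_i\mid\mathrm{low}]|=O(\E d_i).
\]
\end{lemma}

\begin{proof}
If $s_i\ge5/8$, then $\Delta(s_i)\ge d_i^2/8$. Otherwise $\Delta(s_i)\ge d_i/64$ and $d_i\le1/8$. The second bound follows from $\E[(\rho-s_i)\one\{x_i=-1\}]=0$. It implies $\E[x_i\one\{\rho=1\}]=1/3+O(\E d_i)$. Since $\E s_i=2/3$, we also have $\E x_i=1/3+O(\E d_i)$. Subtracting gives the third bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fptas}}

Maximum cut is $\mathsf{NP}$-hard on simple graphs~\cite{GJS}. Adding isolated vertices shows the same for maximum bisection. Take a simple graph with an even number $n$ of vertices and edges $e=1,\dots,m$, and put $\delta=n^{-36}$.

For an edge $e$, let $y=m(t-42)-(e-1)$. Define $\omega_e(t)=n^{-6}y^3(1-y)^3$ if $0\le y\le1$, and $\omega_e(t)=0$ otherwise. These bumps do not overlap. They have $C^2$ norm $O(n^{-2})$ and Lipschitz constant $O(n^{-4})$, and
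\[
\nu:=\int\omega_e^2=\Theta(n^{-12}/m)=\Omega(n^{-14}).
\]
Let $\beta_i=\sum_{e\ni i}\pm\omega_e$, with opposite signs at the two ends of each edge.

Consider the low state and signals in $\{1/2,3/4\}$. The function $\beta_i(t/s_i)$ is supported in $[21,21.5]$ or in $[31.5,32.25]$. If $s_i\ne s_j$, the supports are disjoint and $w_{1/2}(\beta_i,s_i;\beta_j,s_j)=0$. If $s_i=s_j$, this quantity equals
\[
\frac12\int\big(\beta_j\,(v\beta_i)'+\beta_i\,(v\beta_j)'\big)dv=\frac12\int\beta_i\beta_j=-\frac\nu2\one\{ij\text{ is an edge}\}.
\]
Let $\gamma_i=O(n^{-4})$ be the coefficient of $x_ix_j$ in $w_{1/2}(\beta_i,s_i;h,s_j)$; it does not depend on $j$. By bilinearity, $\sum_{i<j}w_{1/2}(h_i,s_i;h_j,s_j)$ is the sum of a constant, a linear form in $x$ with coefficients $O(n)$, and
\[
Q(x)=-\frac\kappa2\Big(\sum_ix_i\Big)^2+\Big(\sum_i\gamma_ix_i\Big)\Big(\sum_ix_i\Big)+\frac\nu2\cut(x).
\]
If $x$ is a bisection, then $Q(x)=\nu\cut(x)/2$. Otherwise $|\sum_ix_i|\ge2$, and $Q(x)\le-\kappa$ for large $n$. So if $x^*$ is a maximum bisection, every $x$ that is not one has $Q(x)\le Q(x^*)-\nu/2$.

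Now take a calibrated scheme with revenue at least $(1-\delta^3)\OPT$. Comparing it with $\pi_{x^*}$ in Lemma~\ref{lem:exp} gives $\sum_i\E\Delta(s_i)=O(n^2\delta)$. Hence $\E d_i=O(n\sqrt\delta)$ for every $i$. By Lemma~\ref{lem:round} and the Lipschitz bound on $w$,
\[
\sum_{i<j}\E\,w_\rho(h_i,s_i;h_j,s_j)=C_2+\tfrac23\E[Q(x)\mid\mathrm{low}]+O(n^3\sqrt\delta).
\]
For $\pi_{x^*}$, the same sum is exactly $C_2+\frac23Q(x^*)$. Comparing the two revenues again and using $\Delta\ge0$ gives
\[
\E[Q(x)\mid\mathrm{low}]\ge Q(x^*)-O(n^{-15}).
\]
In the low state, the rounded signals therefore form a maximum bisection with probability $1-O(1/n)$. Since $\eps=\delta^3$ is inverse polynomial in $n$, an FPTAS would find a maximum bisection in polynomial time. \qed

\subsection{Proof of Theorem~\ref{thm:apx}}

For some constant $\xi>0$, it is $\mathsf{NP}$-hard to approximate maximum cut within a factor $1-\xi$ on cubic graphs~\cite{AK}. Take such a graph, with edges $e=1,\dots,m$. For a small constant $\theta>0$, put
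\[
\delta=\theta^2/n,\qquad p_e=\delta^{e+1},\qquad\Lambda_e=\theta\delta/p_e^2 .
\]
For large $n$ we have $\Lambda_1\ge2b$ and $\Lambda_{e+1}\ge10\Lambda_e$. All these numbers have polynomial bit length.

Start from the instance with all $\beta_i=0$, and mix in rare \emph{large} values. For each edge $e=\{i,j\}$ with $i<j$, bidder $i$ draws uniformly from $[4\Lambda_e,5\Lambda_e]$ with probability $p_e$, and bidder $j$ draws uniformly from $[\Lambda_e,2\Lambda_e]$ with probability $p_e$. With the remaining probability, a bidder draws from her original distribution. Values remain independent, and medians and densities are $O(1)$.

We account for the large values using $\Pi\le2v_{(2)}$.
\begin{itemize}
\item Some value is large with probability $O(\delta^2)$. If exactly one is, then $\Pi=O(1)$.
\item With probability $p_e^2(1-O(\delta^2))$, the only large values are the two that belong to $e$. Then $i$ wins and pays $v_js_j/s_i$ per click. This contributes $\frac32\theta\delta\rho s_j/s_i+O(\delta^2)$.
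\item In any other outcome in which $v_{(2)}$ belongs to $e$, either the highest value belongs to a later edge, or the top two belong to $e$ and a third value is large. This has probability $O(p_e^2\delta)$ and contributes $O(\delta^2)$.
\end{itemize}
Since $n^2\delta^2=\theta^4$, Lemma~\ref{lem:exp} shows that every calibrated scheme has revenue
\[
C_1-c\delta\sum_i\E\Delta(s_i)+\frac{3\theta\delta}2\sum_{\text{edges }i<j}\E\Big[\frac{\rho s_j}{s_i}\Big]+O(\theta^4).
\]
In particular, $\OPT=O(1)$. For signals in $\{1/2,3/4\}$,
\[
\frac{s_j}{s_i}=1+\frac1{12}\one\{x_i\ne x_j\}+\frac5{24}(x_j-x_i).
\]
Lemma~\ref{lem:round} then gives, for every calibrated scheme,
\[
\E[\rho s_j/s_i]=\tfrac23+\tfrac1{36}\Pr[x_i\ne x_j\mid\mathrm{low}]+O(\E d_i+\E d_j).
\]
Each vertex has degree three, and $-cd_i^2/8+O(\theta)d_i\le O(\theta^2)$. The revenue is therefore at most
\[
C_3+\frac{\theta^3}{24n}\E[\cut(x)\mid\mathrm{low}]+O(\theta^4).
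\]
For a maximum cut $x^*$, the scheme $\pi_{x^*}$ earns at least $C_3+\theta^3\cut(x^*)/(24n)-O(\theta^4)$. So a scheme with revenue at least $(1-\theta^4)\OPT$ satisfies
\[
\E[\cut(x)\mid\mathrm{low}]\ge\cut(x^*)-O(\theta n)\ge(1-O(\theta))\cut(x^*),
\]
because $\cut(x^*)\ge3n/4$. Choose $\theta$ small in terms of $\xi$, and put $\eps_0=\theta^4$. \qed

\section{Conclusions and Open Problems}

With many bidders, the Bayesian calibrated click-through auction has a PTAS for regular values of polynomial scale and for arbitrary values of constant scale. In both cases it has no FPTAS unless $\mathsf P=\mathsf{NP}$. With irregular values of exponential scale, it is APX-hard.

Three questions remain. The first is whether the running time for regular values can be improved to $f(\eps)\poly(n,L)$. The second is whether irregular values of polynomial scale admit a PTAS; our algorithm is quasi-polynomial there. The third concerns values with point masses, for which Lemma~\ref{lem:cont} fails.

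\appendix

\section{Missing Proofs in Section~\ref{sec:alg}}\label{app:alg}

\subsection{Proof of Lemma~\ref{lem:cont}}

Let $d=\|s-s'\|_\infty$ and $t=2L^3/\eta$. Every ratio $s_j/s_i$ differs from $s'_j/s'_i$ by at most $2L^2d$. By \eqref{eq:tail}, the event $v_{(2)}>t$ contributes between $0$ and $\eta$ to each of the two revenues. Assume from now on that $v_{(2)}\le t$, so that $\Pi\le Lt$ under both signal vectors.

If the same bidder wins under $s$ and $s'$, then every other value is at most $Lt$. The price per click thus changes by at most $2L^3td$.

If the winners differ, call them $i$ and $j$, with $v_j\le v_i$. Then $v_j\le t$, and $v_i$ lies between $v_js_j/s_i$ and $v_js'_j/s'_i$. By independence and the density bound, this has probability at most $2L^3td$ for each ordered pair $(i,j)$. Hence $B=2L^3t+2n^2L^4t^2$ suffices. \qed

\subsection{Proof of Lemma~\ref{lem:dp}}

\noindent\textbf{Step 1: Restricting thresholds to a grid.}
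Let $\bar t$ and $1/\zeta$ be positive integers. Given $T$, round each threshold up to a multiple of $\zeta$ and cap it at $\bar t$. Suppose $T$ separates the top three scores and the new set does not. Then either $Y_2>\bar t$, or some score lies in $(t,t+\zeta]$ for some $t\in T$. Scores have densities at most $L^2$, so this has probability at most $(L/\bar t)^2+nkL^2\zeta$. By \eqref{eq:tail}, there are $\bar t$ and $1/\zeta$ of size $\poly(n,L,k,1/\eta)$ for which $R_T$ decreases by at most $\eta/2$.

We enumerate all sets of at most $k$ grid thresholds. As $R\ge R_T$, it suffices to maximize $R_T(r,s)+\sum_ic_i(s_i)$ within $\eta/2$ over these sets and over $s\in S^n$.

\medskip\noindent\textbf{Step 2: A product formula.}
Fix $T$ and put $t_0=0$. Outside $\cN$, there is some $j\le|T|$ such that one score exceeds $t_j$, one lies in $(t_{j-1},t_j]$, and all others are at most $t_{j-1}$. So $R_T(r,s)$ is the sum over $j$ of the coefficient of $xy$ in
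\[
\prod_{i=1}^n\Big(G_i(t_{j-1})+x\,a_i\big(1-G_i(t_j)\big)+y\,\E\big[X_i\one\{t_{j-1}<X_i\le t_j\}\big]\Big)\quad\bmod (x^2,y^2).
\]
The $i$th factor depends on $s$ only through $s_i$. Its three coefficients lie in $[0,1]$, $[0,L]$ and $[0,\bar t\,]$. The coefficients of any product of factors therefore sum to at most $H=(1+nL)(1+n\bar t)$. Compute the coefficients of each factor to error $\zeta'$, within the same ranges, by numerical integration. This changes the objective by at most $3nkH\zeta'$.

\medskip\noindent\textbf{Step 3: Dynamic programming.}
Assign the signals one bidder at a time. The \emph{state} of a prefix $(s_1,\dots,s_i)$ consists of the at most $4k$ coefficients of its partial products. Divide $[0,H]^{4k}$ into cubes of side $\zeta'$. At each stage, extend every retained prefix in all $|S|$ ways, and retain in each cube only a prefix of largest total bonus.

Replacing a prefix by the one retained in its cube lowers the objective of any completion by at most $4kH\zeta'$. Over the $n$ stages, the loss is at most $4nkH\zeta'$. We output the assignment with the largest computed objective over all $T$. Including Step 2, the error is at most $10nkH\zeta'$, so we take $\zeta'=\eta/(20nkH)$. There are $(nLk/\eta)^{O(k)}$ cubes and threshold sets, which gives the stated running time. \qed

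\section{Missing Proofs in Section~\ref{sec:hard}}\label{app:hard}

\subsection{Proof of Lemma~\ref{lem:const}}

We start with the second claim, which fixes $b$. For $c=0$ we have $h(t)=(1/t-1/b)_+$ and $th(t)=(1-t/b)_+$. The last two integrals in $w$ are then $O(b^{-1}\log b)$, and so
\[
w_{1/2}(h,s;h,\tilde s)=s\tilde sJ+O(b^{-1}\log b),\qquad J=\int_1^{21}\frac{\chi(t)}{t^2}\,dt=\frac{60-23\ln21}{200}<0 .
\]
The coefficient of $x_ix_j$ is $J/64+O(b^{-1}\log b)$, which is negative for a large constant $b$. With $b$ fixed, it depends continuously on $c$. It therefore stays negative for small $c>0$.

For the first claim, the virtual value of bidder $i$ on $[1,b]$ is $\varphi(t)=t+h_i(t)/h_i'(t)$. For $c=0$ and $\beta_i=0$, we have $h_i'=-1/t^2$ and $\varphi(t)=t^2/b$. The conditions $h_i'<0$, $\varphi'>0$ and $\varphi_0:=\varphi(1)\in(0,1/2)$ survive small $C^2$ perturbations on $[1,b]$. Hence they hold for a small constant $c$ and large $n$, and $\varphi_0$ is then an absolute constant. Thus the tail has density $O(\delta)$. Its revenue curve is concave up to the quantile $q_0=\delta h(1)$, where it has value $q_0$ and slope $\varphi_0$.

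For $q\in[q_0,1]$, define the value $v(q)$ at quantile $q$ by
\[
q\,v(q)=q_0+\varphi_0(q-q_0)-\varphi_0(q-q_0)^2 .
\]
This is a positive concave continuation of the revenue curve with matching slope. Moreover,
\[
-v'(q)=\frac{q_0(1-\varphi_0)+\varphi_0(q^2-q_0^2)}{q^2}\ge\varphi_0 .
\]
So it places the remaining mass in $(0,1]$, with density at most $1/\varphi_0$. The distribution function can be evaluated there by solving a quadratic equation. \qed

\end{document}
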